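\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\begin{center}
{\Large Random 3-SAT formulae at the satisfiability threshold:\\ a Gaussian upper bound}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize \textbf{Abstract}: We bound the probability that a random 3-SAT formula is satisfiable at, and arbitrarily close to, the threshold $\alpha_3=4.26678\ldots$ With $\alpha_3n+x\sqrt n$ clauses it is at most $\Phi(-x/\sigma)+o(1)$, where $\Phi$ is the normal distribution function and $\sigma$ is explicit. At the threshold itself it is thus at most $1/2+o(1)$. Further out we obtain a sub-Gaussian bound whose exponent has the right order. The results hold for $k$-SAT, for every $k\ge3$. The matching lower bound inside the window is not proved; we reduce it to an estimate of one expectation.}

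\section{Introduction}

Work on the unsatisfiable side of random 3-SAT has long been measured by one number, the least ratio of clauses to variables at which the probability of satisfiability is known to tend to $0$. First moment arguments gave 5.191, 5.081, 4.762, 4.643, 4.602, 4.596 and 4.571 (see the account in \cite{DBM}). Dubois, Boufkhad and Mandler \cite{DBM} reached 4.506 by counting only formulae of typical structure, and 4.4898 followed \cite{DKMP}. The interpolation method of Franz and Leone \cite{FL} and of Panchenko and Talagrand \cite{PT} supplied the upper bound in the determination of the $k$-SAT threshold for large $k$ \cite{DSS}, and recently gave 4.268 for $k=3$ \cite{Vor}. Carenini \cite{Car} proved that a limiting threshold $\alpha_k$ exists for every $k\ge3$. Finally, Achlioptas and Vorobyev \cite{AV1,AV2} proved that $\alpha_k$ is the value predicted by survey propagation \cite{MPZ,MMZ}. In particular $\alpha_3=4.266784294024443810\ldots$

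The ratio can therefore be lowered no further, and the question becomes what happens at that ratio. The closest earlier work, \cite{AV1,AV2}, gives exponential bounds at each fixed ratio above $\alpha_k$, and \cite{AV2} expressly makes no claim about the probability of satisfiability at $\alpha_k$. The transition occupies a window of order $\sqrt n$ clauses, by Wilson's lower bound \cite{Wil} and the variance estimates of \cite{OA1,OA2}. These estimates are centred at a finite-size mean. Superadditivity \cite{AM,OA3} compares that mean with $\alpha_kn$ from one side, but with an error at least as large as the window.

The present paper gives an upper bound which resolves the window. We first fix the model, then state the results and explain the method.

\subsection{Probabilistic model.}

Fix $k\ge3$. In the \emph{ordered-clauses} model of \cite{DBM}, a clause is a sequence of $k$ independent literals, each uniform among the $2n$ literals on $n\ge k$ variables. A formula is a sequence of $m$ independent clauses, and $\Prb_{n,m}(SAT)$ is the probability that it is satisfiable. A clause is \emph{proper} if its variables are distinct. In the \emph{non-ordered-clauses} model all clauses are conditioned to be proper. When $m=O(n)$, this condition has probability bounded away from $0$.

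Our theorems hold in both models. We work in the first and indicate the changes for the second. The positive constants $c,C$ depend only on $k$ and on the law $\mu$ fixed below, and may change from line to line.

\subsection{Outline.}

Put $L(t)=-\log(1-t)$. Let $\mu$ be a law on $[0,1)$, whose independent samples $\eta_1,\eta_2,\ldots$ we call \emph{surveys}, and let $\pi$ be the law of $p=\eta_1\cdots\eta_{k-1}$. Given $a>0$, draw two independent lists, each made of a Poisson$(ka/2)$ number of independent samples of $\pi$. Let $U$ and $\bar U$ be the products of $1-p$ over the two lists, and set
\begin{equation}\label{sp}
z_a=U+\bar U-U\bar U,\qquad \eta=\frac{U(1-\bar U)}{z_a},\qquad w=1-\eta_1\cdots\eta_k .
\end{equation}
The lists stand for the clauses containing a literal $l$ and its negation, each of which forces its literal with probability $p$. Then $z_a$ is the probability of no conflict, and the \emph{output} $\eta$ is the conditional probability that $l$ is forced to be false. We rely on the following result.

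\begin{theorem}[Achlioptas and Vorobyev]\label{AV}
For each $k\ge3$ there are $\alpha=\alpha_k>0$ and a law $\mu$ on $[0,1)$, not concentrated at $0$ and with $\int L\,d\mu<\infty$, such that:

(i) for $a=\alpha$ the output has law $\mu$, and $\E\log z_\alpha=(k-1)\alpha\,\E\log w$;

(ii) a formula of $\lfloor an\rfloor$ independent proper clauses is satisfiable with probability tending to $1$ if $a<\alpha$, and to $0$ if $a>\alpha$.
\end{theorem}

Part (i) is \cite[Theorem 2]{AV1}, and part (ii) is \cite[Theorem 1.1 and Section 1.4]{AV2}. We fix such a law $\mu$, write $z=z_\alpha$, and define
\[
\delta=-\E\log w,\qquad v=\Var(\log z)-(k-1)\alpha\,\E(\log w)^2,\qquad \sigma^2=\frac v{\delta^2}-\alpha .
\]
We shall see that $0<\sigma^2<\infty$. Our main result is:

\begin{theorem}\label{main}
For every $k\ge3$ and every real $x$, if $m=\alpha n+x\sqrt n+o(\sqrt n)$, then
\[
\limsup_{n\to\infty}\Prb_{n,m}(SAT)\le\Phi(-x/\sigma).
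\]
In particular, with $\lfloor\alpha n\rfloor$ clauses the probability of satisfiability is at most $1/2+o(1)$.
\end{theorem}

The next theorem covers every larger number of clauses. By its last part, the exponent in its first part has the right order at every fixed ratio.

\begin{theorem}\label{tail}
(i) For all $n$ and all $m\ge\alpha n$, $\;\Prb_{n,m}(SAT)\le C\exp\left(-c(m-\alpha n)^2/m\right)$.

(ii) If $m=\alpha n+x\sqrt n$ with $0\le x\le c\sqrt n$, then
\[
\Prb_{n,m}(SAT)\le C\exp\left(-\frac{x^2}{2\sigma^2}+Cx+\frac{Cx^3}{\sqrt n}\right).
\]

(iii) For fixed $h>0$ and $m=\lfloor(\alpha+h)n\rfloor$, $\;\liminf_n\frac1n\log\Prb_{n,m}(SAT)\ge-Ch^2/(\alpha+h)$.
\end{theorem}

One would like equality in Theorem \ref{main}, which is a central limit theorem for the transition. We do not prove this. We can, however, reduce it to a statement about a mean. Let $H_n$ be the number of independent proper clauses at which the formula first becomes unsatisfiable.

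\begin{corollary}\label{cor}
We have $\E H_n\le\alpha n+o(\sqrt n)$. Moreover, $(H_n-\alpha n)/\sqrt n$ converges in law to $N(0,\sigma^2)$ if and only if $\E H_n\ge\alpha n-o(\sqrt n)$.
\end{corollary}

Our proof applies to every law $\mu$ as in Theorem \ref{AV}. Equality would therefore force all these laws to give the same $\sigma$, and their uniqueness is left open in \cite{AV2}.

The usual interpolation compares two expectations. Here we run it along the formula itself. We reveal the clauses one by one, replace those not yet revealed by random unit clauses, and average over the replacements only. This gives a supermartingale which ends at $0$ when the formula is satisfiable (Section \ref{sec:exp}). Its jumps turn out to depend only on the local structure of the formula, so that its martingale part is asymptotically Gaussian (Section \ref{sec:asy}). The variance is computed from a recursion for two partly shared copies of (\ref{sp}) (Section \ref{sec:two}).

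The convexity inequality behind the interpolation is that of \cite{FL,PT}. Martingales were used for the fluctuations of a free energy by Comets and Neveu \cite{CN}, and partly shared disorder by Chen, Dey and Panchenko \cite{CDP}. Two-copy recursions are studied by Aldous and Bandyopadhyay \cite{AB}. The functional in Proposition \ref{frac} is of the kind used heuristically by Rivoire \cite{Riv}, and the proof of Theorem \ref{tail}(iii) is in the spirit of \cite{Wil}.

\section{Basic results on surveys and formulae.}

\begin{lemma}\label{mom}
For $\eta\sim\mu$ and $p\sim\pi$, the variables $L(\eta)$, $L(p)$, $\log z_a$ and $\log w$ have moments of all orders.
\end{lemma}

\begin{proof}
Suppose $\E L(\eta)^r<\infty$, which holds for $r=1$. Since $p\le\min(\eta_1,\eta_2)$, we have $\Prb(L(p)>t)=O(t^{-2r})$, so $L(p)$ has a moment of order $3r/2$. So does the compound Poisson sum $-\log\bar U$. At $a=\alpha$ the output has law $\mu$ and satisfies $1-\eta=\bar U/z\ge\bar U$. Hence $\E L(\eta)^{3r/2}<\infty$, and we iterate. Finally, $U\le z_a\le1$ and $1-\eta_1\le w\le1$.
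\end{proof}

We often use the following rule \cite[Chapter 19]{LP}. If the finite intensity of a Poisson process depends polynomially on a parameter, the derivative of an expectation is the mean effect of adding one point, integrated against the derivative of the intensity. Our functionals are bounded by polynomials in the number of points and in sums of terms $L(p)$, so Lemma \ref{mom} justifies these differentiations.

From (\ref{sp}), adding an entry $p$ to the first list has the effect
\begin{equation}\label{add}
z_a\longmapsto z_a(1-p\eta),
\end{equation}
and the second list behaves symmetrically. Thus the derivative of $\E\log z_a$ at $a=\alpha$ is $-k\delta$. With Theorem \ref{AV}(i), this gives
\begin{equation}\label{sig}
\Sigma(a):=\E\log z_a+(k-1)a\delta=-\delta(a-\alpha)+O\left((a-\alpha)^2\right).
\end{equation}

Let $V(G)$ be the least number of clauses of a formula $G$ violated by an assignment.

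\begin{lemma}\label{viol}
For fixed $a<\alpha$, a formula $G$ with a Poisson$(an)$ number of clauses has $\E V(G)=O(\sqrt n)$.
\end{lemma}

\begin{proof}
Conditioning on all clauses being proper, Theorem \ref{AV}(ii) gives $\Prb(V=0)\ge c$ for large $n$. One clause changes $V$ by at most $1$, so $\Var V\le an$ by the Poisson Poincar\'e inequality. Now use $\Prb(V=0)(\E V)^2\le\Var V$.
\end{proof}

\section{Analysis of the expectation.}\label{sec:exp}

\subsection{Formulae with requests.}

Fix $q\in(0,1)$ and put $\beta=-\log q$. A \emph{request} is a pair $(l,p)$, with $l$ a literal and $p\in[0,1)$. An \emph{instance} $\I=(G,R)$ consists of a formula and a finite list of requests. A random \emph{pattern} $\omega$ switches on each clause with probability $1-q$ and each request with probability $(1-q)p$, independently. A request which is on acts as the unit clause $l$. A \emph{solution} of $\omega$ is an assignment satisfying everything that is on.

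Let $Z(\I)$ be the probability that the pattern has a solution. Switching off all requests, and the clauses violated by a best assignment, shows that
\begin{equation}\label{Zlow}
q^{V(G)}\prod_{(l,p)\in R}(1-p)\le Z(\I)\le1 .
\end{equation}
Write $\langle\cdot\rangle$ for the average over independent patterns $\omega,\omega^1,\omega^2,\ldots$, each conditioned to have a solution. Say that $l$ is \emph{frozen} under $\omega$ if it is false in all solutions of $\omega$, and let $\chi_l(\omega)$ indicate this. For a literal $l$ and a clause $\gamma$, put
\[
y(l)=\langle\chi_l\rangle,\qquad y(\gamma)=\Big\langle\prod_{l\in\gamma}\chi_l\Big\rangle,\qquad
b_j=\frac1{2n}\sum_l\chi_l(\omega^1)\cdots\chi_l(\omega^j).
\]
A new clause destroys all solutions exactly when all its literals are frozen. Hence
\begin{equation}\label{mult}
\frac{Z(\I+\gamma)}{Z(\I)}=1-(1-q)y(\gamma),\qquad \frac{Z(\I+(l,p))}{Z(\I)}=1-(1-q)p\,y(l).
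\end{equation}
Let $\mu_j=\int\eta^jd\mu$. For uniform $\gamma$, uniform $l$ and $p\sim\pi$,
\begin{equation}\label{repl}
\E_\gamma\,y(\gamma)^j=\langle b_j^k\rangle,\qquad \E_{l,p}\,(p\,y(l))^j=\langle b_j\rangle\mu_j^{k-1}.
\end{equation}
For $b,t\ge0$ put $B(b,t)=b^k-kbt^{k-1}+(k-1)t^k$. By convexity $B\ge0$, with equality only when $b=t$. Young's inequality $kbt^{k-1}\le b^k/2+Ct^k$ also gives
\begin{equation}\label{young}
b^k\le2B(b,t)+Ct^k.
\end{equation}

\subsection{The supermartingale.}

Let clauses arrive at the times of a Poisson process of rate $an$ on $[0,1]$, and let $G_s$ be the formula at time $s$. Independently, let $R_s$ consist of a Poisson$((1-s)kan)$ number of independent requests, with $l$ uniform and $p\sim\pi$. We write $\E_R$ for the average over $R_s$ alone. The quantities $y$ and $b_j$ now refer to $(G_s,R_s)$, with left limits understood at arrival times.

Put $w_q=1-(1-q)\eta_1\cdots\eta_k$ and $\delta_q=-\E\log w_q$. Let $z_{a,q}$ be $z_a$ with every entry multiplied by $1-q$. Define
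\begin{align*}
N_s&=\E_R\log Z(G_s,R_s)+(1-s)(k-1)an\,\delta_q,\\
\xi_s(\gamma)&=\E_R\,L\big((1-q)y(\gamma)\big)\in[0,\beta],\\
\Delta_s&=\sum_{j\ge1}\frac{(1-q)^j}j\,\E_R\langle B(b_j,\mu_j)\rangle\ge0 .
\end{align*}

\begin{proposition}\label{super}
We have $N_s=N_0+M_s-A_s$, where $A_s=an\int_0^s\Delta_u\,du$ and $M$ is the compensated sum of the jumps $-\xi_s(\gamma)$ over the arriving clauses. Moreover,
\[
N_0=n\big(\E\log z_{a,q}+(k-1)a\delta_q\big),
\]
and $N_1=0$ whenever $G_1$ is satisfiable.
\end{proposition}

\begin{proof}
By (\ref{mult}), the arrival of $\gamma$ changes $N$ by $-\xi_s(\gamma)$. Expand $L(t)=\sum_jt^j/j$ and use (\ref{repl}). The jumps have mean rate $-an\sum_jj^{-1}(1-q)^j\E_R\langle b_j^k\rangle$. Between arrivals,
\[
\frac{dN_s}{ds}=an\sum_j\frac{(1-q)^j}j\left(k\,\E_R\langle b_j\rangle\mu_j^{k-1}-(k-1)\mu_j^k\right).
\]
These two rates add up to $-an\Delta_s$. At $s=0$ there are no clauses, and $Z$ is a product of $n$ copies of $z_{a,q}$. At $s=1$ there are no requests, and $Z=1$ if $G_1$ is satisfiable.
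\end{proof}

\subsection{A fractional moment.}

\begin{proposition}\label{frac}
For $0<\theta<1$, $\;\Prb(G_1\text{ is satisfiable})\le e^{nF(a,\theta)}$, where
\[
F(a,\theta)=\log\E z_a^\theta+(k-1)a\,(1-\E w^\theta).
\]
\end{proposition}

\begin{proof}
Write $1-(1-(1-q)t)^\theta=\sum_{j\ge1}t_jt^j$; the coefficients $t_j$ are nonnegative. Let $Y(s)=\E Z(G_s,R_s)^\theta$. By (\ref{mult}), (\ref{repl}) and $B\ge0$,
\[
Y'(s)=an\sum_jt_j\,\E\left[Z^\theta\langle kb_j\mu_j^{k-1}-b_j^k\rangle\right]\le(k-1)an\,(1-\E w_q^\theta)\,Y(s).
\]
We have $Y(0)=(\E z_{a,q}^\theta)^n$, and $Y(1)$ is at least the probability to be bounded. Integrate and let $q\to0$.
\end{proof}

\section{The equations for two copies.}\label{sec:two}

Throughout this section the lists are those of (\ref{sp}) with $a=\alpha$.

\subsection{Existence and uniqueness of the solution.}

Consider the pairs of surveys $(\eta,\eta')$ obtained by drawing a random law $\nu$ with mean $\mu$, then two independent samples of $\nu$. We identify the law of such a pair with the operator $K$ on $L^2(\mu)$ given by $(f,Kg)=\E f(\eta)g(\eta')$. These laws form a convex, weakly compact set $\mathcal C$. It contains the independent pair, whose operator $\Pi$ is the projection on constants, and the identical pair, whose operator is $\Id$. In the order of quadratic forms, $\Pi\le K\le\Id$ for all $K\in\mathcal C$.

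Given $s\in[0,1]$ and $K\in\mathcal C$, build two copies of the lists. Each list receives a Poisson$(sk\alpha/2)$ number of \emph{common} entries. The $k-1$ surveys of a common entry are drawn for the two copies as independent pairs of law $K$. Each copy then receives independent \emph{private} entries, at rate $(1-s)k\alpha/2$ per list. By Theorem \ref{AV}(i), the two outputs form a pair in $\mathcal C$, which we denote by $T_sK$.

Let $X$ be a square-integrable function of the lists, and $X'$ its value on the second copy. With $f_j$ the normalized Wiener--It\^o kernels of $X$ \cite[Chapter 18]{LP}, we have $\sum_j\|f_j\|^2=\E X^2$ and
\begin{equation}\label{chaos}
\E XX'=\sum_{j\ge0}s^j\big(f_j,K^{\otimes j(k-1)}f_j\big).
\end{equation}
Indeed, when $X$ is the product of $1+\phi(e)$ over the entries $e$, both sides equal $\exp(2\int\phi+s(\phi,K^{\otimes(k-1)}\phi))$. The same calculation applies to two different such products, and their span is dense.

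Take $X=f(\eta)$ in (\ref{chaos}). Expanding the tensor powers shows that $T_sK$ increases with $s$ and with $K$, and that
\begin{equation}\label{conv}
T_s\big((1-t)K+tK'\big)\le(1-t)T_sK+tT_sK'\qquad(K\le K',\ 0\le t\le1).
\end{equation}
Also, $s^j(u-u')\le s(u-s^ju')$ for $j\ge1$ and $0\le u'\le u$. Applied to each term of (\ref{chaos}), this gives
\begin{equation}\label{contr}
T_s\Id-T_sK\le s\,(\Id-T_sK).
\end{equation}

\begin{lemma}\label{fix}
For $s<1$, the iterates $K_r^-=T_s^r\Pi$ and $K_r^+=T_s^r\Id$ satisfy $\|K_r^+-K_r^-\|\le s^r$ and converge to a common fixed point $K(s)\in\mathcal C$. The map $s\mapsto K(s)$ is increasing and norm-continuous on $[0,1)$. Its limit $K(1)$ is a fixed point of $T_1$.
\end{lemma}

\begin{proof}
By monotonicity, $K_r^-$ increases, $K_r^+$ decreases, and $K_r^-\le K_r^+$. Suppose that $K_r^+\le(1-s^r)K_r^-+s^r\Id$, which holds for $r=0$. Then (\ref{conv}) and (\ref{contr}) give
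\[
K_{r+1}^+\le K_{r+1}^-+s^r(T_s\Id-K_{r+1}^-)\le K_{r+1}^-+s^{r+1}(\Id-K_{r+1}^-).
\]
This proves the norm bound and the convergence, uniformly for $s\le s_0<1$. By (\ref{chaos}), the map $(s,K)\mapsto T_sK$ is Lipschitz in norm for $s\le s_0$. So $K(s)$ is a fixed point and is continuous in $s$. It increases with $s$ because the iterates do. It therefore converges strongly as $s\uparrow1$, and we can pass to the limit in (\ref{chaos}).
\end{proof}

\subsection{The variance.}

Put $\Lambda=L(\eta_1\cdots\eta_k)$, an element of $L^2(\mu^{\otimes k})$, and
\[
[K_1,\ldots,K_k]=\big(\Lambda,(K_1\otimes\cdots\otimes K_k)\Lambda\big).
\]
This bracket is symmetric, multilinear, and nonnegative on positive operators. We write $K^{(j)}$ for $j$ arguments equal to $K$. For the two copies built from $(s,K)$, define
\[
\Psi(s,K)=\operatorname{Cov}(\log z,\log z')-(k-1)\alpha s\,[K^{(k)}].
\]
Thus $\Psi(0,K)=0$ and $\Psi(1,\Id)=v$. The next lemma expresses that a second level of randomness in the surveys cannot lower the threshold. It is proved in the Appendix.

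\begin{lemma}\label{two}
For all $K\in\mathcal C$, $\;\Psi(1,K)\le v$.
\end{lemma}

\begin{proposition}\label{var}
Let $g(s)=[K(s)^{(k)}]$. Then $\alpha\int_0^1g(s)\,ds=v$, and $\sigma^2>0$.
\end{proposition}

\begin{proof}
Let $(s,K)$ move along a segment with velocity $(\dot s,\dot K)$, and put $\tilde K=T_sK$. By (\ref{add}), a common entry $(p,p')$ changes $\log z\log z'$ by $L(p\eta)L(p'\eta')$, plus two terms each involving only one of $p,p'$. These two terms cancel against the change in the private intensities, because the law of each copy is constant. The derivative of the covariance is therefore $k\alpha\dot s[K^{(k-1)},\tilde K]+k(k-1)\alpha s[K^{(k-2)},\dot K,\tilde K]$, and
\begin{equation}\label{dpsi}
\dot\Psi=\alpha\dot s\left(k[K^{(k-1)},\tilde K]-(k-1)[K^{(k)}]\right)+k(k-1)\alpha s\,[K^{(k-2)},\dot K,\tilde K-K].
\end{equation}

Partition $[0,s_0]$, where $s_0<1$. For consecutive points $s_1<s_2$, apply (\ref{dpsi}) to the segment from $(s_1,K(s_1))$ to $(s_2,K(s_2))$. Along it, both $K$ and $\tilde K$ lie between $K(s_1)$ and $K(s_2)$. As the mesh tends to $0$, the first term is $\alpha(s_2-s_1)(g(s_1)+o(1))$. The last bracket has absolute value at most $\|\dot K\|\,[\Id^{(k-1)},\dot K]$, with $\dot K=K(s_2)-K(s_1)$. These bounds add up to at most $\|\Lambda\|^2\max\|\dot K\|$, which tends to $0$. Hence $\Psi(s_0,K(s_0))=\alpha\int_0^{s_0}g$. Letting $s_0\uparrow1$ and using (\ref{chaos}), we get $\Psi(1,K(1))=\alpha\int_0^1g$.

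Next take $s=1$ and move from $K(1)$ to $\Id$. Both ends are fixed by $T_1$, so $\tilde K\le K$ by (\ref{conv}). Since $\dot K\ge0$, (\ref{dpsi}) gives $\dot\Psi\le0$. Thus $v\le\Psi(1,K(1))$, and Lemma \ref{two} gives equality.

Finally, $\delta^2\sigma^2=\alpha\int_0^1(g(s)-\delta^2)\,ds$, and $g(s)\ge[(T_s\Pi)^{(k)}]$. View the $k$ surveys in $\Lambda$ as outputs of $k$ independent pairs of lists. The last bracket is then the mean square of the conditional expectation of $\Lambda$ given the numbers of common entries. That conditional expectation has mean $\delta$, and increases strictly with the number of common entries in a second list. So $g(s)>\delta^2$ for $s>0$.
\end{proof}

\section{Asymptotics in the window.}\label{sec:asy}

We now prove Theorem \ref{main}. Let $m=\alpha n+x\sqrt n+o(\sqrt n)$. In Section \ref{sec:exp} take $a=m/n$ and $\beta=n^{1/4}$. We pass to a subsequence along which $\Prb_{n,m}(SAT)$ tends to its upper limit.

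\subsection{\emph{A priori} bounds.}

\begin{lemma}\label{small}
We have $N_0\le-\delta x\sqrt n+o(\sqrt n)$, and $\E A_s=o(n)$ for each $s<1$.
\end{lemma}

\begin{proof}
By (\ref{add}), replacing an entry $(1-q)p$ by $p$ lowers $\log z_{a,q}$ by at most
\[
L(p)-L((1-q)p)\le\log\left(1+e^{L(p)-\beta}\right).
\]
By Lemma \ref{mom} this has mean $o(n^{-1/2})$. Since $\delta_q\le\delta$, we obtain $N_0\le n\Sigma(a)+o(\sqrt n)$, and (\ref{sig}) gives the first claim.

For $s<s'<1$, Proposition \ref{super} and (\ref{Zlow}) give
\[
\E A_s\le\E A_{s'}=N_0-\E N_{s'}\le N_0+\beta\,\E V(G_{s'})+C(1-s')n.
\]
By Lemma \ref{viol}, $\beta\,\E V(G_{s'})=O(n^{3/4})$. Divide by $n$, let $n\to\infty$, then let $s'\uparrow1$.
\end{proof}

Along a further subsequence, $\E\Delta_s\to0$ for almost every $s\in(0,1)$. Call such an $s$ \emph{good}. Since $B(b,t)$ vanishes only at $b=t$, for good $s$ and every $j$ we have
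\begin{equation}\label{conc}
b_j\to\mu_j\quad\text{in probability, over the instance and the patterns.}
\end{equation}

\subsection{The frozen literals.}

\begin{lemma}\label{cube}
Fix a good $s$ and an integer $d$. Let $\I=(G_s,R_s)$, and let $l_1,\ldots,l_d$ be independent uniform literals. Then:

(i) the empirical law of $y(l)$ over the $2n$ literals tends to $\mu$ in probability;

(ii) the total variation distance between the law of $(\chi_{l_1},\ldots,\chi_{l_d})$ under $\langle\cdot\rangle$ and the product of its marginals tends to $0$ in probability;

(iii) with probability tending to $1$, some solution of $\omega$ makes true all those $l_i$ which are not frozen under $\omega$.

The same holds if $\I$ is conditioned on the absence of a fixed number of given variables.
\end{lemma}

\begin{proof}
The $j$th moment of the empirical law is $\langle b_j\rangle$, so (i) follows from (\ref{conc}).

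For $S\subset\{1,\ldots,d\}$, expand the square of $\langle\prod_{i\in S}\chi_{l_i}\rangle-\prod_{i\in S}y(l_i)$ and average over the literals. Each term becomes the mean of a product of $|S|$ factors of the form $b_2$, each computed on two independent patterns. All these means tend to $\mu_2^{|S|}$, so the mean square tends to $0$. Inclusion--exclusion gives (ii).

For (iii), choose $p_0>0$ with $\pi([p_0,1-p_0])>0$. Form $\I^+$ by adding to $\I$ the requests $(l_i,p_i)$, where the $p_i$ are drawn from $\pi$ conditioned on this interval. Since $s<1$, the number of requests of this kind in $\I$ is Poisson with mean of order $n$. Hence the laws of $\I$ and $\I^+$ are at total variation distance $o(1)$, and (\ref{conc}) holds for $\I^+$.

Extend a pattern $\omega$ of $\I$ to a pattern $\omega_S$ of $\I^+$ by switching on exactly the new requests indexed by $S$. Suppose that $\omega_S$ has a solution. Since $Z(\I^+)\le Z(\I)$, its conditional probability in $\I^+$ is at least $(p_0/2)^d$ times that of $\omega$ in $\I$. So, with probability tending to $1$, every $\omega_S$ that has a solution freezes $2n\mu_1+o(n)$ literals. Its frozen set contains that of $\omega=\omega_\emptyset$, so the two differ in $o(n)$ literals.

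For $i\notin S$, the literal $l_i$ is independent of both frozen sets. With probability tending to $1$ it is thus frozen under $\omega_S$ only if it is frozen under $\omega$, for all such $S$ and $i$. We can therefore impose the unfrozen $l_i$ one after another, keeping a solution each time.

The last assertion holds because the conditioning event has probability bounded away from $0$.
\end{proof}

\subsection{The jumps are local.}

Fix an integer $J$. Put $L_J(t)=\sum_{j\le J}t^j/j$ and $\Lambda_J=L_J(\eta_1\cdots\eta_k)$, and define
\[
\xi_s^J(\gamma)=\E_R\,L_J\big((1-q)y(\gamma)\big),\qquad \delta_J=\E\Lambda_J,\qquad g_J(s)=\big(\Lambda_J,K(s)^{\otimes k}\Lambda_J\big).
\]
As $J\to\infty$ we have $\Lambda_J\to\Lambda$ in $L^2$. So $\delta_J\to\delta$, and $g_J\to g$ uniformly.

\begin{proposition}\label{local}
For good $s$, $\;\E_\gamma\,\xi_s^J(\gamma)\to\delta_J$ and $\E_\gamma\,\xi_s^J(\gamma)^2\to g_J(s)$ in probability.
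\end{proposition}

\begin{proof}
The first limit follows from (\ref{repl}) and (\ref{conc}). For the second, fix $r\ge1$ and take a uniform clause $\gamma$, independent of $\I=(G_s,R_s)$.

\emph{Exploration.} Explore $G_s$ breadth-first from the variables of $\gamma$, two variables being adjacent when they share a clause. Call a variable \emph{inner} if it is at distance less than $r$, and reveal all clauses containing an inner variable. With probability tending to $1$ these form $k$ disjoint trees. Their \emph{leaves} are the literals on variables at distance $r$, each occurring once. The shape of this forest, including the signs at inner variables, converges in total variation to that of $k$ independent Galton--Watson trees, with Poisson$(sk\alpha/2)$ clauses of each sign at each inner variable. We may thus work conditionally on a fixed shape.

Let $\I^\circ$ consist of the unrevealed clauses and of the requests on variables which are not inner. Given the forest, $\I^\circ$ is distributed as $\I$ conditioned on the absence of the inner variables. Given the shape and the inner variables, the leaves are independent of $\I^\circ$, and are independent uniform literals up to $o(1)$ in total variation. So Lemma \ref{cube} applies to $\I^\circ$ and the leaves. Call $y^\circ(l)$, computed in $\I^\circ$, the \emph{value} of the leaf $l$. By Lemma \ref{cube}(i), the values are asymptotically independent samples of $\mu$.

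\emph{Reduction to the forest.} The ratio $Z(\I)/Z(\I^\circ)$ is the probability that a conditioned pattern of $\I^\circ$ still has a solution when the forest and the inner requests are added, with their own switches. By Lemma \ref{cube}(iii), we may decide this by making the frozen leaves false and all other leaves true, at a cost $o(1)$. By Lemma \ref{cube}(ii), we may then make the leaves false independently, each with probability equal to its value. We may also put $q=0$ in the forest. Thus $Z(\I)/Z(\I^\circ)=\zeta+o(1)$ in probability, where $\zeta$ is the probability that this random forest is satisfiable.

The forest is satisfiable if no inner request is on and no leaf is false. So $\zeta$ is at least the product of the $1-p$ over the inner requests and of the $1-y^\circ(l)$ over the leaves. Hence $1/\zeta$ is bounded in probability.

In a tree, disjoint subtrees remain independent when each is conditioned to be satisfiable. A clause forces its parent literal exactly when all its other literals are forced false in their subtrees. By induction from the leaves, the conditional probability $\hat\eta_i$ that the $i$th literal of $\gamma$ is forced false is given by $r$ rounds of (\ref{sp}). The inner requests supply additional entries to the lists.

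Repeating the reduction with $\gamma$ added and always on gives $\zeta(1-\hat\eta_1\cdots\hat\eta_k)+o(1)$ in place of $\zeta+o(1)$. Taking the quotient,
\begin{equation}\label{cav}
y(\gamma)=\hat\eta_1\cdots\hat\eta_k+o(1)\quad\text{in probability.}
\end{equation}

\emph{Forgetting the leaf values.} Let $Y^+$ be the average of $L_J(\hat\eta_1\cdots\hat\eta_k)$ over the inner requests, whose intensity we may take at $a=\alpha$. It is a bounded function of the shape and of the leaf values, continuous in the latter on $[0,1)$. Let $Y^-$ be its average over independent leaf values of law $\mu$, a function of the shape alone. The inner requests are independent of the leaf values. So (\ref{cav}) gives $\xi_s^J(\gamma)=\E[Y^+\mid G_s,\gamma]+o(1)$ in $L^2$, and by Jensen's inequality
\[
\E\big(\xi_s^J(\gamma)-Y^-\big)^2\le\E(Y^+-Y^-)^2+o(1).
\]

In the limit, two copies of $\hat\eta_i$ which share the tree and the leaf values, but have independent requests, form a pair of law $K_r^+$. If they share only the tree, the law is $K_r^-$. By Lemma \ref{fix}, the right side therefore tends to
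\[
\big(\Lambda_J,\big((K_r^+)^{\otimes k}-(K_r^-)^{\otimes k}\big)\Lambda_J\big)\le ks^r\|\Lambda_J\|^2 .
\]
Explorations from two independent clauses are asymptotically independent. Hence $\E_\gamma(Y^-)^2$ converges in probability to its limiting mean $(\Lambda_J,(K_r^-)^{\otimes k}\Lambda_J)$. Letting $r\to\infty$ completes the proof.
\end{proof}

\subsection{The Gaussian bound.}

Split $M=M'+M''$ according to $\xi=\xi^J+(\xi-\xi^J)$. Let $W_s$ be the number of clauses of $G_s$. The martingale $n^{-1/2}(M'_s,W_s-ms)$ has jumps $O(n^{-1/2})$. By Proposition \ref{local} and bounded convergence, its predictable covariations converge in probability to continuous deterministic functions. Under these conditions, the martingale central limit theorem \cite[Theorem 7.1.4]{EK} says that it converges to the centred Gaussian process with those covariations. Thus
\begin{equation}\label{clt}
\frac{(M'_1,\,W_1-m)}{\sqrt n}\ \Longrightarrow\ N\left(0,\ \alpha\begin{pmatrix}\int_0^1g_J&-\delta_J\\-\delta_J&1\end{pmatrix}\right).
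\end{equation}

We control $M''$ by means of $A$. Jensen's inequality, the bound $y^{i+j}\le y^j$, and (\ref{repl}) give
\[
\E_\gamma(\xi_s-\xi_s^J)^2\le2\sum_{J<i\le j}\frac{(1-q)^{i+j}}{ij}\,\E_R\langle b_j^k\rangle\le4\beta\Delta_s+\varepsilon_J,
\qquad \varepsilon_J=C\sum_{j>J}\frac{1+\log j}j\,\mu_j^k .
\]
The second step uses (\ref{young}) and $\sum_i(1-q)^i/i=\beta$. Since $\E L(\eta)^2<\infty$, we have $\varepsilon_J\to0$. The predictable variation $Q$ of $M''$ thus satisfies $Q_1\le4\beta A_1+m\varepsilon_J$.

The jumps of $M''$ are nonpositive, and $e^{-t}\le1-t+t^2/2$ for $t\ge0$. So $\exp(\theta M''-\theta^2Q/2)$ is a supermartingale for every $\theta\ge0$. When $2\theta\beta\le1$, it follows that
\[
\E\exp\big(\theta(M''_1-A_1)\big)\le\exp(\theta^2m\varepsilon_J/2).
\]
For $\varepsilon>0$ and large $n$ we may take $\theta=\varepsilon/(\alpha\varepsilon_J\sqrt n)$. This gives
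\begin{equation}\label{rest}
\limsup_n\Prb\left(M''_1-A_1>\varepsilon\sqrt n\right)\le\exp\left(-\varepsilon^2/(2\alpha\varepsilon_J)\right).
\end{equation}

If $G_1$ is satisfiable, Proposition \ref{super} and Lemma \ref{small} give
\[
M'_1+(M''_1-A_1)=-N_0\ge\delta x\sqrt n-o(\sqrt n).
\]
Fix $t>0$ and let $\mathcal W$ be the event $m-t\sqrt n\le W_1\le m$. The probability of satisfiability decreases with the number of clauses. So, for large $n$,
\[
\Prb_{n,m}(SAT)\,\Prb(\mathcal W)\le\Prb\left(M'_1\ge(\delta x-2\varepsilon)\sqrt n,\ \mathcal W\right)+\Prb\left(M''_1-A_1>\varepsilon\sqrt n\right).
\]
Let $n\to\infty$, then $J\to\infty$, then $\varepsilon\to0$. By (\ref{clt}), (\ref{rest}) and Proposition \ref{var},
\[
\limsup_n\Prb_{n,m}(SAT)\le\Prb(X_1\ge\delta x\mid-t\le X_2\le0),
\]
where $(X_1,X_2)$ is a centred Gaussian vector with variances $v$ and $\alpha$ and covariance $-\alpha\delta$. Given $X_2=0$, the variable $X_1$ is centred with variance $v-\alpha\delta^2=\delta^2\sigma^2$. Letting $t\to0$ proves Theorem \ref{main} in the ordered-clauses model.

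For the other model, condition on all clauses of $G_1$ being proper. Convergence in probability is preserved, and (\ref{rest}) loses only a constant factor. The clauses still form a Poisson process, with an intensity of total mass $O(1)$ removed. Since $\xi^J$ is bounded, this changes the compensators and covariations of $M'$ and $W$ by $O(1)$. So (\ref{clt}) and the conclusion are unchanged. \hfill$\blacksquare$

\section{Beyond the window.}

\subsection{The upper bounds.}

By Lemma \ref{mom}, the function $F$ of Proposition \ref{frac} is smooth for $a>0$ and $\theta\ge0$. We have $F(a,0)=0$, $\partial_\theta F(a,0)=\Sigma(a)$ and $\partial_\theta^2F(\alpha,0)=v$. By (\ref{sig}),
\[
F(a,\theta)=-\delta\theta(a-\alpha)+\tfrac12\delta^2(\sigma^2+\alpha)\theta^2+O\left((\theta+|a-\alpha|)^3\right).
\]
Let $m/n=\alpha+h$ with $h=x/\sqrt n$ small and positive. Choose
\[
\theta=\frac h{\delta\sigma^2},\qquad a=\alpha+h+\frac{\alpha h}{\sigma^2},\qquad\text{so that}\quad F(a,\theta)=-\frac{h^2}{2\sigma^2}-\frac{\alpha h^2}{2\sigma^4}+O(h^3).
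\]
A Poisson$(m)$ variable lies in $[m-2\sqrt m,m]$ with probability at least $1/4$. Comparing the two Poisson laws on this interval, we get
\[
\Prb(W_1\le m)\ge\tfrac14\,e^{m-an}\left(\frac{an}m\right)^{m-2\sqrt m}\ge\tfrac14\exp\left(-\frac{\alpha h^2n}{2\sigma^4}-Ch^3n-Cx\right).
\]
By monotonicity and Proposition \ref{frac}, $\Prb_{n,m}(SAT)\,\Prb(W_1\le m)\le e^{nF(a,\theta)}$. This proves Theorem \ref{tail}(ii).

Part (i) follows from (ii) when $h$ is at most a small constant. By monotonicity in $m$, it then extends to $m\le2^{k+1}n$. For larger $m$, the first moment bound $2^n(1-2^{-k})^m\le\exp(-2^{-k-1}m)$ suffices. The first moment bound holds in both models, and for $m\le2^{k+1}n$ conditioning on proper clauses costs only a constant factor.

\subsection{The lower bound.}

In both models $\Prb_{n,m}(SAT)\ge(1-2^{-k})^m$. So Theorem \ref{tail}(iii) needs proof only for small $h$. Put $r=\lceil2hn/\alpha\rceil$ and $n'=n+r$, so that $m/n'$ tends to a limit below $\alpha$. Let $\mathcal S$ be the event that the formula is satisfiable and all its clauses are proper. Theorem \ref{AV}(ii) gives $\Prb_{n',m}(\mathcal S)\ge c$ for large $n$.

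Let $u$ be the number of variables that occur in the formula. Given $u$, the law of the formula up to renaming of variables does not depend on the number of available variables. The probability of the value $u$ is $n(n-1)\cdots(n-u+1)\,n^{-km}$ times a Stirling number independent of $n$. For $u\le n$, therefore,
\[
\frac{\Prb_{n,m}(\mathcal S,u)}{\Prb_{n',m}(\mathcal S,u)}=\prod_{i=n+1}^{n'}\left(1-\frac ui\right)\left(1-\frac1i\right)^{-km}
\]
whenever the denominator is nonzero.

With $n'$ variables, Chebyshev's inequality gives $1-u/n'=e^{-km/n'}+o(1)$ with probability tending to $1$. For these values of $u$ and small $h$, we have $u\le n$ and
\[
1-u/i\ge1-u/n'-r/n\ge e^{-km/n'}(1-Ch).
\]
Also $(1-1/i)^{-km}\ge e^{km/n'}$. The product is thus at least $(1-Ch)^r\ge e^{-Ch^2n}$. Summing over $u$ gives $\Prb_{n,m}(\mathcal S)\ge c\,e^{-Ch^2n}$, which proves (iii) in both models. \hfill$\blacksquare$

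\subsection{The hitting time.}

We prove Corollary \ref{cor}. Put $X_n=(H_n-\alpha n)/\sqrt n$ and $f_n(x)=\Prb(X_n>x)-\Phi(-x/\sigma)$, so that $\E X_n=\int f_n$. By Theorem \ref{main}, the positive part $f_n^+$ tends to $0$ pointwise. It is at most $\Phi(x/\sigma)$ for $x<0$, and at most $Ce^{-cx}$ for $x\ge0$ by Theorem \ref{tail}(i). Hence $\int f_n^+\to0$, and $\limsup\E X_n\le0$.

If also $\liminf\E X_n\ge0$, then $\int|f_n|\to0$, which gives convergence in law. Conversely, $\Var H_n=O(n)$ by \cite{OA1} for $k\ge4$ and by \cite{OA2} for $k=3$. So convergence in law of $X_n$ implies $\E X_n\to0$. \hfill$\blacksquare$

\appendix
\section{Appendix}

\textbf{Proof of Lemma \ref{two}.} Generate every survey in two stages, as in the definition of $K$: a \emph{visible} law $\nu$, then a \emph{hidden} sample of $\nu$. Let $\E'$ and $\Var'$ refer to the hidden samples, all other data being fixed. Then
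\[
v-\Psi(1,K)=\E\Var'(\log z)-(k-1)\alpha\,\E\Var'(\log w).
\]
We claim that, for $0<\theta<1$,
\begin{equation}\label{app}
\E\log\E'z^\theta\ \ge\ (k-1)\alpha\,\E\log\E'w^\theta .
\end{equation}
This suffices. Indeed, for a square-integrable $X\le0$, the quantity $\theta^{-2}(\log\E'e^{\theta X}-\theta\E'X)$ lies between $0$ and $\E'X^2/2$, and tends to $\Var'(X)/2$ as $\theta\to0$. The terms of order $\theta$ in (\ref{app}) cancel by Theorem \ref{AV}(i). Dominated convergence then gives the lemma.

To prove (\ref{app}), fix $a<\alpha$ and $q\in(0,1)$. Generate the $k-1$ surveys of each request of $R_s$ in two stages, and put $\tilde Z=\E'Z(G_s,R_s)^\theta$. Let $\{\cdot\}=\E'(Z^\theta\,\cdot\,)/\tilde Z$, let $t_j$ be as in the proof of Proposition \ref{frac}, and write $\nu(j)=\int\eta^jd\nu$. By (\ref{mult}), adding a clause $\gamma$, or a request on $l$ with visible laws $\nu_1,\ldots,\nu_{k-1}$, multiplies $\tilde Z$ respectively by
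\[
1-\sum_jt_j\{y(\gamma)^j\}\qquad\text{or}\qquad1-\sum_jt_j\{y(l)^j\}\,\nu_1(j)\cdots\nu_{k-1}(j).
\]
Expand minus the logarithm of each factor. The terms are indexed by $r\ge1$ and $(j_1,\ldots,j_r)$, with nonnegative coefficients $t_{j_1}\cdots t_{j_r}/r$.

For such an index, draw $r$ independent sets of hidden samples from $\{\cdot\}$, and $j_i$ conditioned patterns for the $i$th set. Let $b$ be the fraction of literals frozen under all these patterns, and put $\tau=\E\prod_i\nu(j_i)$. After averaging, the clause contributes the mean of $b^k$ and the request contributes the mean of $b\tau^{k-1}$. The same expansion of $-\E\log\E'w_q^\theta$ contributes $\tau^k$. Since $B(b,\tau)\ge0$,
\[
\frac d{ds}\,\E\log\tilde Z\le-(k-1)an\,\E\log\E'w_q^\theta .
\]
At $s=0$ we have $\E\log\tilde Z=n\,\E\log\E'z_{a,q}^\theta$. At $s=1$, (\ref{Zlow}) and Lemma \ref{viol} give $\E\log\tilde Z\ge-\theta\beta\,\E V(G_1)=-o(n)$. Integrating and letting $n\to\infty$, we obtain
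\[
\E\log\E'z_{a,q}^\theta\ge(k-1)a\,\E\log\E'w_q^\theta .
\]
Now let $q\to0$ and $a\uparrow\alpha$, using Lemma \ref{mom} and dominated convergence. This is (\ref{app}). \hfill$\blacksquare$

\begin{thebibliography}{99}
\small
\bibitem{AM} E. Abbe and A. Montanari, On the concentration of the number of solutions of random satisfiability formulas, \emph{Random Structures Algorithms} 45 (2014), 362--382.
\bibitem{AV1} D. Achlioptas and F. Vorobyev, The random $k$-SAT threshold is at most the survey propagation prediction, arXiv:2611.40512 (2026).
\bibitem{AV2} D. Achlioptas and F. Vorobyev, The random $k$-SAT threshold, arXiv:2612.21251 (2026).
\bibitem{AB} D. Aldous and A. Bandyopadhyay, A survey of max-type recursive distributional equations, \emph{Ann. Appl. Probab.} 15 (2005).
\bibitem{Car} G. Carenini, A polynomial scaling window for random $k$-SAT and a proof of the satisfiability conjecture, ECCC TR26-229 (2026).
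\bibitem{CDP} W.-K. Chen, P. Dey and D. Panchenko, Fluctuations of the free energy in the mixed $p$-spin models with external field, \emph{Probab. Theory Related Fields} 168 (2017).
\bibitem{CN} F. Comets and J. Neveu, The Sherrington--Kirkpatrick model of spin glasses and stochastic calculus: the high temperature case, \emph{Comm. Math. Phys.} 166 (1995).
\bibitem{DKMP} J. D\'iaz, L. Kirousis, D. Mitsche and X. P\'erez-Gim\'enez, On the satisfiability threshold of formulas with three literals per clause, \emph{Theoret. Comput. Sci.} 410 (2009).
\bibitem{DSS} J. Ding, A. Sly and N. Sun, Proof of the satisfiability conjecture for large $k$, \emph{Ann. of Math.} 196 (2022).
\bibitem{DBM} O. Dubois, Y. Boufkhad and J. Mandler, Typical random 3-SAT formulae and the satisfiability threshold, arXiv preprint (2002); also ECCC TR03-007.
\bibitem{EK} S. Ethier and T. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
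\bibitem{FL} S. Franz and M. Leone, Replica bounds for optimization problems and diluted spin systems, \emph{J. Stat. Phys.} 111 (2003).
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{MMZ} S. Mertens, M. M\'ezard and R. Zecchina, Threshold values of random $K$-SAT from the cavity method, \emph{Random Structures Algorithms} 28 (2006).
\bibitem{MPZ} M. M\'ezard, G. Parisi and R. Zecchina, Analytic and algorithmic solution of random satisfiability problems, \emph{Science} 297 (2002).
\bibitem{OA1} OpenAI, Variance of the random $k$-SAT hitting time, preprint, github.com/openai/math (2026).
\bibitem{OA2} OpenAI, Linear variance of the random 3-SAT hitting time, preprint, github.com/openai/math (2026).
\bibitem{OA3} OpenAI, Computing the random 3-SAT threshold, preprint, github.com/openai/math (2026).
\bibitem{PT} D. Panchenko and M. Talagrand, Bounds for diluted mean-fields spin glass models, \emph{Probab. Theory Related Fields} 130 (2004).
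\bibitem{Riv} O. Rivoire, The cavity method for large deviations, \emph{J. Stat. Mech.} (2005), P07004.
\bibitem{Vor} F. Vorobyev, An upper bound of 4.268 for the random 3-SAT satisfiability threshold, arXiv:2610.10599 (2026).
\bibitem{Wil} D. B. Wilson, On the critical exponents of random $k$-SAT, \emph{Random Structures Algorithms} 21 (2002).
\end{thebibliography}

\end{document}
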